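\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{bsp}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\ganz}{{\mathbb Z}}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\allowdisplaybreaks

\begin{document}
\sloppy
\title[Semi-fractional Gr\"unwald-Letnikov formulas]{Semi-fractional Gr\"unwald-Letnikov formulas on the full domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kern, Lage and Meerschaert proved a Gr\"unwald-Letnikov type formula for semi-fractional derivatives, assuming smoothness both of the function to be differentiated and of the log-periodic part of the L\'evy measure. We remove both assumptions. For every order $\alpha\in(0,2)$ and every one-sided semistable L\'evy measure, the differences converge in $L^r$ or $C_0$ if and only if the function belongs to the domain of the generator. They converge almost everywhere for all functions in the $L^r$-domain if and only if $\alpha\geq1$ or $\alpha r>1$, and they always do so along lacunary sequences of step sizes. We also show that the resulting scheme for semistable densities converges with order $h^\alpha$, $h\log(1/h)$ or $h$ for $\alpha<1$, $\alpha=1$ or $\alpha>1$, respectively. In total variation these orders are best possible.
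\end{abstract}

\maketitle

\section{Introduction}

The densities of a stable L\'evy process solve a diffusion equation with fractional derivatives in space, and such derivatives are limits of Gr\"unwald-Letnikov differences. Kern, Lage and Meerschaert \cite{KLM} extended both facts to semistable processes. For $c>1$ and $\alpha\in(0,2)$ they consider L\'evy measures on $(0,\infty)$ with
\begin{equation}\label{tail}
\phi(y,\infty)=y^{-\alpha}\theta(\log y),\quad y>0,
\end{equation}
where $\theta$ is {\it admissible}: it is positive and $\log(c^{1/\alpha})$-periodic, and \eqref{tail} is non-increasing. The semi-fractional derivative $\partial^\alpha/\partial_{c,\theta}x^\alpha$ is $\varsigma L$, where $L$ is the generator of the associated L\'evy process, $\varsigma=-1$ for $\alpha<1$, and $\varsigma=1$ for $\alpha\geq1$. Let $c_k$ be the Fourier coefficients of $\theta$, let $\tilde c=2\pi\alpha/\log c$, and for $\alpha\neq1$ let $\omega_k=-\varsigma c_k\Gamma(ik\tilde c-\alpha+1)$. The Gr\"unwald-Letnikov type formula of \cite[Section 4]{KLM} states that for almost every $x$
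\begin{equation}\label{GLold}
\frac{\partial^{\alpha}}{\partial_{c,\theta}x^{\alpha}}f(x)=\lim_{h\downarrow 0}\sum_{k\in\ganz}\omega_k\,h^{ik\tilde{c}-\alpha}\sum_{j=0}^{\infty}\binom{\alpha-ik\tilde{c}}{j}(-1)^jf(x-jh).
\end{equation}
Here $\theta$ has to be continuous and piecewise continuously differentiable, which excludes the St.\ Petersburg measure and all other measures with atoms. Moreover, $f$ has to be bounded and integrable with an integrable derivative of some integer order $n>\alpha+1$. For $\alpha=1$ a separate formula is given, which involves $f'$. Formula \eqref{GLold} is used in \cite{KLM} to compute semistable densities, without a convergence proof for that algorithm.

Our aim is to find the exact range of validity of the formula. We work with a single difference operator for all $\alpha\in(0,2)$ and all admissible $\theta$. For $\alpha\neq1$ it is the operator in \eqref{GLold} with the summation over $k$ performed first, and for $\alpha=1$ it involves values of $f$ only. Theorem \ref{main} shows that the differences converge in $L^r(\rr)$, $1\leq r<\infty$, or in $C_0(\rr)$ precisely when $f$ belongs to the domain of $L$. Theorem \ref{pointwise} shows that almost everywhere convergence holds on the whole $L^r$-domain precisely when $\alpha\geq1$ or $\alpha r>1$. Theorem \ref{scheme} gives the optimal order of convergence for the computation of densities.

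For constant $\theta$ and $\alpha\neq1$, Theorem \ref{main} is classical. It goes back to Westphal \cite{Wes}; see also \cite[\S20]{SKM} and \cite{BHK}. Error bounds for stable densities and related Cauchy problems are proved in \cite{BKS}. These results rest on the explicit multiplier $((1-e^{-z})/z)^\alpha$. We keep Westphal's idea of writing the difference as an approximate identity applied to the derivative. However, a semistable exponent can be a function of Weierstrass type on the imaginary axis, so the kernel has to be estimated by other means. In the semistable case, Kern and Lage \cite[Section 3]{KL} expressed \eqref{GLold} through a generalized Sibuya distribution, for $\alpha<1$, smooth $\theta$, $f\in W^{2,1}(\rr)$ and $h=c^{-m/\alpha}$. For further work on semi-fractional derivatives we refer to \cite{Lage}. The weights that we use are not new: they are those of Post's generalized differentiation \cite{Post} and of Lubich's convolution quadrature \cite{Lub}, and they appear in \cite{KL}. In shifted form they are used in \cite{BKT} to approximate recurrent one-sided L\'evy processes of unbounded variation, with applications to boundary value problems. To our knowledge, none of the three theorems was known for general admissible $\theta$.

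In Section 2 we define the differences and prove two basic estimates. Section 3 contains the kernel representations, for which the cases $\alpha\neq1$ and $\alpha=1$ need different methods. The Gr\"unwald-Letnikov type formulas are derived in Section 4, and Section 5 treats semi-fractional diffusion equations.

\section{Semi-fractional derivatives and differences}

An admissible function satisfies $\sup\theta\leq c\inf\theta$. Hence there are $0<m\leq M<\infty$ with
\begin{equation}\label{H}
m\,y^{-\alpha}\leq\phi(y,\infty)\leq M\,y^{-\alpha}\quad\text{ for all }y>0.
\end{equation}
{\it From now on we only assume \eqref{H}.} Periodicity is needed in Lemma \ref{ident} alone. Until the end of Section 3.1, constants $C$ depend on $\phi$ only through $\alpha,m,M$. With $A=((M+1)/m)^{1/\alpha}$ we have for all $\delta>0$ and $0\leq\beta<\alpha<\gamma$
\begin{equation}\label{mom}
\int_{(0,\delta]}y^\gamma\,d\phi\leq C\delta^{\gamma-\alpha},\quad\int_{(\delta,\infty)}y^\beta\,d\phi\leq C\delta^{\beta-\alpha},\quad\phi(\delta/A,\delta]\geq\delta^{-\alpha}.
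\end{equation}

\subsection{Generators and differences}

As in \cite{KLM}, let $\chi(y)$ be $0$, $\sin y$ or $y$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Define
$$\Lambda(z)=\int_{0+}^\infty\big(e^{-zy}-1+z\chi(y)\big)\,d\phi(y),\quad\Rea z\geq0,$$
and let $(X_t)_{t\geq0}$ be the L\'evy process with $\Exp[e^{i\xi X_t}]=e^{t\Lambda(-i\xi)}$. Its densities $p_t$ exist by Lemma \ref{smooth} below. We write $\widehat f(\xi)=\int e^{i\xi x}f(x)\,dx$ and $\tau_yf=f(\cdot-y)$.

Let $\X_r=L^r(\rr)$ for $1\leq r<\infty$ and $\X_\infty=C_0(\rr)$, and let $r'$ be the conjugate exponent. The operators $T_tf=p_t*f$ form a $C_0$-semigroup of contractions on $\X_r$, with generator $L$ and domain $\D_r$. For $F\in W^{2,1}(\rr)$ we have
\begin{equation}\label{gen}
LF=\int_{0+}^\infty\big(\tau_yF-F+\chi(y)F'\big)\,d\phi(y),
\end{equation}
and for every $f\in\X_r$ we have $F*f\in\D_r$ with $L(F*f)=(LF)*f$. Indeed, $T_tF-F=\int_0^tT_sLF\,ds$ by Fourier transformation, and this identity can be convolved with $f$. We use \eqref{gen} as notation whenever the integral converges. Negative semi-fractional derivatives arise by reflection, and all results carry over to them.

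\begin{defi}
For $h>0$ the {\it Gr\"unwald-Letnikov difference} associated with $L$ is
$$L_hf(x)=\sum_{j=0}^\infty w_j(h)f(x-jh),\qquad w_j(h)=\frac{(-1)^j}{j!\,h^j}\,\Lambda^{(j)}(1/h).$$
\end{defi}

Thus $\sum_jw_j(h)\zeta^j=\Lambda((1-\zeta)/h)$ for $|\zeta|<1$. Let $N_\lambda$ be Poisson distributed with mean $\lambda$, and put
$$a_h=h^{-1}1_{[0,h)},\qquad\nabla_h=h^{-1}(I-\tau_h),\qquad Q_yf=e^{-y\nabla_h}f=\Exp[f(\cdot-hN_{y/h})].$$
Note that $\nabla_hF=a_h*F'$. Comparing generating functions, we get
\begin{equation}\label{Poisson}
L_h=\int_{0+}^\infty\big(Q_y-I+\chi(y)\nabla_h\big)\,d\phi(y).
\end{equation}
The integral converges in the $\ell^1$-norm of the coefficients, because
\begin{equation}\label{Taylor}
Q_y-I+y\nabla_h=\int_0^y(y-s)\,Q_s\nabla_h^2\,ds.
\end{equation}
In particular $\sum_j|w_j(h)|<\infty$ and $\sum_jw_j(h)=0$. Further,
\begin{equation}\label{weights}
w_j(h)=\int_{0+}^\infty\Prob(N_{y/h}=j)\,d\phi(y)>0\quad\text{ for $j\geq2$, and for $j=1$ if $\alpha<1$.}
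\end{equation}

\begin{lemma}\label{ident}
If $\alpha\neq1$ and $\theta$ is any admissible function, then
$$\varsigma\,w_j(h)=\sum_{k\in\ganz}\omega_k\,h^{ik\tilde c-\alpha}\binom{\alpha-ik\tilde c}{j}(-1)^j,$$
and the series converges absolutely.
\end{lemma}
\begin{proof}
Let $\Rea z>0$. By Fubini's theorem $\varsigma\Lambda(z)=z\int_0^\infty g(zy)y^{-\alpha}\theta(\log y)\,dy$, where $g(s)=e^{-s}$ for $\alpha<1$ and $g(s)=1-e^{-s}$ for $\alpha>1$. If $\theta(x)$ is replaced by $c_ke^{ik\tilde cx}$, the right-hand side becomes $\omega_kz^{\alpha-ik\tilde c}$. By Stirling's formula the sum of these terms converges absolutely and locally uniformly. The Fej\'er means of $\theta$ converge boundedly almost everywhere to $\theta$, so the sum equals $\varsigma\Lambda(z)$. Now differentiate termwise at $z=1/h$.
\end{proof}

\subsection{Smoothing and consistency}

For $\sigma>0$ the measure $\widetilde\phi=\sigma^\alpha\phi(\sigma\,\cdot)$ satisfies \eqref{H} with the same constants. If $\alpha\neq1$, its exponent is $\widetilde\Lambda(z)=\sigma^\alpha\Lambda(z/\sigma)$, so the dilation $F\mapsto\sigma F(\sigma\,\cdot)$ transforms
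\begin{equation}\label{scaling}
p_{\sigma^\alpha s},\ L,\ L_h\quad\text{ into }\quad\widetilde p_s,\ \sigma^{-\alpha}\widetilde L,\ \sigma^{-\alpha}\widetilde L_{h/\sigma}.
\end{equation}
For $\alpha=1$ the statement on the densities holds up to a translation. We use the norms $\|F\|_{q,\beta}=\|(1+|x|)^\beta F\|_q$, for which $\|\tau_yF\|_{q,\beta}\leq(1+|y|)^\beta\|F\|_{q,\beta}$. The next lemma follows from the usual separation of small and large jumps; cf.\ \cite{SSW}.

\begin{lemma}\label{smooth}
Let $1\leq q\leq\infty$, $k\geq0$ and $0\leq\beta<\alpha$, with $\beta=0$ if $\alpha=1$. Then for $t>0$ and $\sigma=t^{1/\alpha}$
$$\|p_t^{(k)}\|_{q,\beta}\leq C\sigma^{-k-1+1/q}(1+\sigma)^\beta.$$
\end{lemma}
\begin{proof}
By scaling we may take $t=1$. Write $X_1=Y+Z$ with independent summands, where $\Exp[e^{i\xi Y}]=e^{\eta(\xi)}$ and $\eta(\xi)=\int_{(0,1]}(e^{i\xi y}-1-i\xi y)\,d\phi(y)$. The last inequality in \eqref{mom} with $\delta=1/|\xi|$ gives $-\Rea\eta(\xi)\geq(1-\cos(1/A))|\xi|^\alpha$ for $|\xi|\geq1$. Moreover, $|\eta'(\xi)|\leq C|\xi|$, and each higher derivative of $\eta$ is bounded. Hence $Y$ has a density in the Schwartz space, with seminorms bounded in terms of $\alpha,m,M$. The variable $Z$ is compound Poisson up to a bounded shift, and $\Exp[(1+|Z|)^\beta]\leq C$ by \eqref{mom}. Minkowski's inequality gives the assertion.
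\end{proof}

For $0<h\leq1$ define
$$\varrho_\gamma(h)=\begin{cases}h^\gamma&\text{ if }0<\gamma<1,\\ h\log(e/h)&\text{ if }\gamma=1,\\ h&\text{ if }\gamma>1.\end{cases}$$

\begin{lemma}\label{cons}
Let $1\leq q\leq\infty$, $0\leq\beta<\alpha$ and $\|\cdot\|=\|\cdot\|_{q,\beta}$. Then $\|L_1F\|\leq C\|F\|$, $\|LF\|\leq C\sum_{k\leq2}\|F^{(k)}\|$, and for $0<h\leq1$
$$\|L_hF-LF\|\leq C\varrho_{\alpha-\beta}(h)\sum_{k=0}^4\|F^{(k)}\|.$$
\end{lemma}
\begin{proof}
The variable $Z=hN_{y/h}-y$ has mean zero, $\Exp[Z^2]=hy$ and $\Exp[Z^4]=3h^2y^2+h^3y\leq3hy(1+y)^2$. Since $\beta<2$, we have $(1+y+|Z|)^\beta\leq2(1+y)^\beta(1+Z^2/(1+y)^2)$. Together with Taylor's formula this yields
\begin{equation}\label{Qest}
\|Q_yG\|\leq4(1+y)^\beta\|G\|,\qquad\|Q_yG-\tau_yG\|\leq4hy(1+y)^\beta\|G''\|.
\end{equation}
With $b=\int(\chi(y)-y1_{(0,1]}(y))\,d\phi(y)$, for which $|b|\leq C$, equations \eqref{Poisson} and \eqref{Taylor} give
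$$L_hF=b\nabla_hF+\int_{(0,1]}\int_0^y(y-s)Q_s\nabla_h^2F\,ds\,d\phi(y)+\int_{(1,\infty)}(Q_yF-F)\,d\phi(y).$$
The same formula holds for $LF$ with $\tau$ and $d/dx$ in place of $Q$ and $\nabla_h$. This proves the first two bounds. For the third we subtract the two formulas. Since $\|a_h*G-G\|\leq Ch\|G'\|$, the first terms differ by at most $Ch\|F''\|$. For $s\leq1$
$$\|Q_s\nabla_h^2F-\tau_sF''\|\leq\|Q_s(\nabla_h^2F-F'')\|+\|(Q_s-\tau_s)F''\|\leq Ch\big(\|F'''\|+\|F^{(4)}\|\big).$$
By \eqref{Qest} the last terms differ by at most $C(\|F\|+\|F''\|)$ times
$$\int_{(1,\infty)}\min\{1,hy\}\,y^\beta\,d\phi(y)\leq C\sum_{n\geq0}\min\{1,2^nh\}\,2^{n(\beta-\alpha)}\leq C\varrho_{\alpha-\beta}(h).\qedhere$$
\end{proof}

\section{Kernel representations}

\subsection{The kernel for $\alpha\neq1$}

\begin{prop}\label{ker}
Let $\alpha\neq1$. For every $h>0$ there is $K_h\in L^1(\rr)$ with $\int K_h=1$ such that $k_h=h^{-1}K_h(\cdot/h)$ satisfies
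\begin{equation}\label{rep}
L_hf=k_h*Lf\quad\text{ for all }f\in\D_r,\ 1\leq r\leq\infty.
\end{equation}
Uniformly in $h$ we have $\|\tau_yK_h-K_h\|_1\leq C|y|^{\alpha/2}$ and
\begin{equation}\label{Kest}
\|K_h\|_{r',\beta}\leq C\quad\text{ whenever }\quad1\leq r\leq\infty,\quad\frac1r<\beta<\frac12\Big(\alpha+\frac1r\Big).
\end{equation}
\end{prop}
\begin{proof}
By \eqref{scaling} with $\sigma=h$ it suffices to consider $h=1$. Define
\begin{equation}\label{Kdef}
K_1=p_1-L_1\int_0^1p_s\,ds-\int_1^\infty(L_1-L)p_s\,ds.
\end{equation}
Let $r,\beta$ be as in \eqref{Kest}. Then $1/r<\beta<\alpha$ and $\beta-1/r<\min\{\alpha-\beta,1\}$. For $s\leq1$ Lemma \ref{smooth} gives $\|p_s\|_{r',\beta}\leq Cs^{-1/(\alpha r)}$, which is integrable. Since $L_1$ is bounded in this norm, the first two terms in \eqref{Kdef} have norm at most $C$. For $s=\sigma^\alpha\geq1$ we apply Lemma \ref{cons} to $\widetilde L_{1/\sigma}-\widetilde L$ and to $\widetilde p_1$ or $\widetilde p_1{}'$. By \eqref{scaling} and Lemma \ref{smooth} we obtain
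\begin{equation}\label{larges}
\|(L_1-L)p_s^{(k)}\|_{r',\beta}\leq Cs^{-1}\sigma^{\beta-1/r-k}\varrho_{\alpha-\beta}(1/\sigma),\quad k=0,1.
\end{equation}
The right-hand side is integrable over $s\in(1,\infty)$, which proves \eqref{Kest}.

The case $r=\infty$ shows that the integrals in \eqref{Kdef} converge in $L^1(\rr)$. As $L_1$ and $L$ produce functions with integral zero, $\int K_1=1$. By the same case, the last term in \eqref{Kdef} is bounded in $W^{1,1}(\rr)$. Lemma \ref{smooth} gives $\|\tau_yp_s-p_s\|_1\leq C\min\{1,|y|s^{-1/\alpha}\}\leq C|y|^{\alpha/2}s^{-1/2}$, and the bound on $\|\tau_yK_1-K_1\|_1$ follows.

Finally let $f\in\D_r$ and $g=Lf$. Since $f=T_1f-\int_0^1T_sg\,ds$, we have
$$L_1f=T_1g-L_1\int_0^1T_sg\,ds+(L_1-L)T_1f.$$
For $t>1$ the last term equals
$$\big((L_1-L)p_t\big)*f-\int_1^t\big((L_1-L)p_s\big)*g\,ds.$$
By \eqref{larges} we have $\|(L_1-L)p_t\|_1\to0$ as $t\to\infty$, and \eqref{rep} follows.
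\end{proof}

\subsection{The kernel for $\alpha=1$}

For $\alpha=1$ rescaling produces a logarithmic drift, and the above argument would lose a factor $\log(1/h)$. Instead we split off a first order factor, as in the Wiener-Hopf factorization of one-sided exponents. Constants may now depend on $\phi$.

Since $\int_{(0,1]}y\,d\phi=\infty$, we can fix $R\in(0,1]$ with $b_R=\int(\sin y-y1_{(0,R]}(y))\,d\phi(y)\geq1$. Let $\nu(y)=\phi(y,R]$ for $0<y<R$ and $\nu(y)=0$ for $y\geq R$. Then $m/y-M/R\leq\nu(y)\leq M/y$, and Fubini's theorem gives
\begin{equation}\label{factor}
\Lambda(z)=z\kappa(z)+\int_{(R,\infty)}(e^{-zy}-1)\,d\phi(y),\quad\kappa(z)=b_R+\int_0^\infty(1-e^{-zy})\nu(y)\,dy.
\end{equation}
For $x>0$ put $\ell(x)=\log(e^2+1/x)$ and $\bar u(x)=1/(x\ell(x)^2)$. Both functions are decreasing, and $C^{-1}\ell(x)\leq\kappa(1/x)\leq C\ell(x)$. On $(0,1]$ we have $\bar u\leq(1+e^2)(1/\ell)'$, so $\int_0^\delta\bar u\leq C/\ell(\delta)$ for $\delta\leq1$.

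\begin{lemma}\label{pot}
The function $1/\kappa$ is the Laplace transform of some $u\in L^1(0,\infty)$ with $0\leq u\leq C\bar u$. The integral of $u$ over any interval of length $\delta$ is at most $C/\ell(\delta)$.
\end{lemma}
\begin{proof}
The reciprocal of a positive Bernstein function is completely monotone \cite[Chapter 3]{SSV}. Hence $1/\kappa$ is the Laplace transform of a measure $U$ on $[0,\infty)$ with mass $1/b_R$. We have $U[0,x]\leq e/\kappa(1/x)\leq C/\ell(x)$, and in particular $U\{0\}=0$. The identity $-(1/\kappa)'=\kappa'/\kappa^2$ shows that $x\,dU(x)$ has as density the convolution of $U*U$ with the function $y\nu(y)\leq M$. At the point $x$ this density is at most $M\,U[0,x]^2$, which proves the first assertion. The second follows from the monotonicity of $\bar u$ if $\delta\leq1$, and from $u\in L^1$ if $\delta>1$.
\end{proof}

We introduce the bounded operators
$$B=\int_{(R,\infty)}(\tau_y-I)\,d\phi(y),\qquad B_h=\int_{(R,\infty)}(Q_y-I)\,d\phi(y)$$
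and, for $0<h\leq1/8$ and $0<x\leq1$, the decreasing functions
$$H_h(x)=\frac1h\,1_{(0,4h]}(x)+\bar u(x)+\frac1{(x+h)\ell(h)}.$$
Note that $\int_0^1H_h\leq C$ uniformly in $h$.

\begin{prop}\label{ker1}
Let $\alpha=1$ and $0<h\leq1/8$. There are functions $k_h\in L^1(0,\infty)\cap L^\infty(0,\infty)$ with $\int k_h=1$ such that every $f\in\D_r$, $1\leq r\leq\infty$, satisfies $f'\in\X_r$ and
\begin{equation}\label{rep1}
L_hf=k_h*(Lf-Bf)+B_hf.
\end{equation}
Moreover, $|k_h(x)|\leq CH_h(\min\{x,1\})$ for $x>0$, and $\|k_h-a_h\|_1\to0$ as $h\downarrow0$.
\end{prop}
\begin{proof}
Let $g=Lf-Bf$. By \eqref{factor} and Fourier transformation, $p_t'=u*(Lp_t-Bp_t)$. Hence $(T_tf)'=u*T_tg$, and $t\downarrow0$ gives $f'=u*g$. Also by \eqref{factor}, $L_h=\kappa(\nabla_h)\nabla_h+B_h$ with $\kappa(\nabla_h)=b_RI+\int_0^\infty(I-Q_y)\nu(y)\,dy$. Since $\nabla_hf=a_h*f'$, we obtain \eqref{rep1} with $k_h=u*\kappa(\nabla_h)a_h$.

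The coefficient of $I$ in $\kappa(\nabla_h)$ is $\kappa(1/h)$. All other coefficients are non-positive, and the sum of all coefficients is $b_R>0$. Therefore Lemma \ref{pot} gives
\begin{equation}\label{ksup}
\|k_h\|_\infty\leq2\kappa(1/h)\|u*a_h\|_\infty\leq C/h.
\end{equation}
Next define
$$e_h=\int_0^\infty(\tau_ya_h-Q_ya_h)\,\nu(y)\,dy.$$
The integral converges in $L^1$, because $\|\tau_ya_h-Q_ya_h\|_1\leq4y/h$. We have $\int e_h=0$, and Laplace transformation shows that $k_h=a_h+u*e_h$. In particular $\int k_h=1$. We claim that
\begin{equation}\label{eest}
\|e_h\|_1\leq C,\qquad|e_h(x)|\leq\frac Cx,\qquad\int_x^\infty|e_h|\leq C\sqrt{h/x}\qquad(x\geq2h).
\end{equation}

Let $x\geq2h$ and $j=\lfloor x/h\rfloor$, and let $\Gamma_n$ be a sum of $n$ independent standard exponential variables. As functions of $y$, the values $\tau_ya_h(x)$ and $Q_ya_h(x)$ are the densities of a variable $Z_1$, uniform on $(x-h,x)$, and of $Z_2=h\Gamma_{j+1}$. Thus $e_h(x)=\Exp[\nu(Z_1)]-\Exp[\nu(Z_2)]$. Since $Z_1\geq x/2$ and $\Exp[1/Z_2]=1/(hj)\leq2/x$, the second bound in \eqref{eest} follows. Each of $Z_1$, $Z_2$ and $h\Gamma_j$ has mean square distance at most $2hx$ from $x$. By Chebyshev's inequality
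$$\Exp\big[\nu(Z_2)1_{\{Z_2<x/2\}}\big]\leq\frac M{hj}\,\Prob(h\Gamma_j<x/2)\leq\frac{Ch}{x^2}.$$
If $z<x/2$, then $|\nu(z)-\nu(x)|\leq\nu(z)$. If $z\geq x/2$, then $|\nu(z)-\nu(x)|\leq\phi\{t\geq x/2:|t-x|\leq|z-x|\}$. Another application of Chebyshev's inequality gives
$$|e_h(x)|\leq\frac{Ch}{x^2}+2\int_{[x/2,\infty)}\min\Big\{1,\frac{2hx}{(t-x)^2}\Big\}\,d\phi(t).$$
For $Y\geq2h$, integration over $x\in[Y,2Y]$ yields the bound $Ch/Y+C\sqrt{hY}\,\phi[Y/2,\infty)\leq C\sqrt{h/Y}$. Summing over dyadic intervals we get the third bound in \eqref{eest}. The first one then follows from
$$\int_0^{2h}|e_h|\leq\int_0^{2h}\frac{4y}h\,\nu(y)\,dy+\int_{2h}^\infty\Prob(N_{y/h}\leq1)\,\nu(y)\,dy\leq C.$$

By \eqref{eest} and $\int e_h=0$ we have $\|k_h-a_h\|_1\leq\int\|\tau_su-u\|_1|e_h(s)|\,ds\to0$. It remains to bound $k_h(x)=\int_0^xe_h(s)u(x-s)\,ds$ for $x>4h$, since \eqref{ksup} covers $x\leq4h$. Put $\delta=\sqrt{hx}\leq x/2$ and split the integral at $x/2$ and $x-\delta$. By Lemma \ref{pot} and \eqref{eest}
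$$|k_h(x)|\leq C\Big(\bar u(x/2)+\bar u(\delta)\sqrt{h/x}+\frac1{x\ell(\delta)}\Big)\leq C\Big(\bar u(x)+\frac1{x\ell(\delta)}\Big).$$
This is bounded for $x\geq1$. For $x\leq1$ it is at most $CH_h(x)$, because $\ell(\delta)\geq\ell(\sqrt h)\geq\ell(h)/2$.
\end{proof}

\section{Semi-fractional Gr\"unwald-Letnikov type formulas}

We can now prove the main result. In view of Lemma \ref{ident} it extends \eqref{GLold} to all admissible $\theta$ and to the largest possible class of functions in $\X_r$.

\begin{theorem}\label{main}
Let $\alpha\in(0,2)$ and let $\phi$ satisfy \eqref{H}. For $1\leq r\leq\infty$ and $f\in\X_r$ the following are equivalent.
\begin{enumerate}
\item[(i)] $f\in\D_r$.
\item[(ii)] $L_hf$ converges in $\X_r$ as $h\downarrow0$.
\item[(iii)] $L_{h_n}f$ converges weakly in $\X_r$ for some sequence $h_n\downarrow0$.
\end{enumerate}
In this case the limit is $Lf$, that is
$$Lf=\lim_{h\downarrow0}\sum_{j=0}^\infty\frac{(-1)^j}{j!\,h^j}\,\Lambda^{(j)}(1/h)\,f(\cdot-jh).$$
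For $1<r<\infty$ the conditions are also equivalent to $\liminf_{h\downarrow0}\|L_hf\|_r<\infty$.
\end{theorem}
\begin{proof}
Assume (i). If $\alpha\neq1$, then \eqref{Kest} gives $\|K_h\|_{1,\alpha/4}\leq C$. Hence for every $g\in\X_r$
$$\|k_h*g-g\|_r\leq C\sup_{y\in\rr}\,(1+|y|)^{-\alpha/4}\|\tau_{hy}g-g\|_r\to0,$$
and \eqref{rep} yields $L_hf\to Lf$. If $\alpha=1$, then $k_h*g\to g$ since $\|k_h-a_h\|_1\to0$. Further, $hN_{y/h}\to y$ in probability, so $B_hf\to Bf$ by dominated convergence. Now \eqref{rep1} yields $L_hf\to Lf$. This proves (ii), which implies (iii).

Assume (iii), with weak limit $g$. By Lemmas \ref{smooth} and \ref{cons},
$$T_tL_{h_n}f=(L_{h_n}p_t)*f\to(Lp_t)*f=LT_tf$$
for every $t>0$. Thus $LT_tf=T_tg$. Since $L$ is closed, $t\downarrow0$ gives $f\in\D_r$ and $Lf=g$. The last assertion follows by reflexivity.
\end{proof}

The functions admitted in \eqref{GLold} belong to $\D_1\cap\D_\infty$, so for them the convergence is uniform. On the whole domain, pointwise convergence depends on $\alpha$ and $r$.

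\begin{theorem}\label{pointwise}
Let $\alpha\in(0,2)$, let $\phi$ satisfy \eqref{H}, and let $1\leq r<\infty$.
\begin{enumerate}
\item[(a)] Suppose that $\alpha\geq1$ or $\alpha r>1$. Then every $f\in\D_r$ has a bounded continuous version. For this version $L_hf(x)\to Lf(x)$ as $h\downarrow0$ at every $x$ with
$$\Omega(\delta):=\frac1\delta\int_{-\delta}^\delta|Lf(x-y)-Lf(x)|^r\,dy\to0\quad\text{ as }\delta\downarrow0,$$
and hence almost everywhere.
\item[(b)] Suppose that $\alpha<1$ and $\alpha r\leq1$. Then there is $f\in\D_r$ such that for every real-valued version of $f$, every $x\in\rr$ and every $\delta>0$, the function $h\mapsto L_hf(x)$ is essentially unbounded on $(0,\delta)$.
\item[(c)] If $\inf_nh_n/h_{n+1}>1$, then in all cases $L_{h_n}f\to Lf$ almost everywhere for every $f\in\D_r$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $V=\int_0^\infty e^{-s}p_s\,ds$, so that $\D_r=\{V*g:g\in L^r(\rr)\}$.

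(a) First let $\alpha\neq1$, so that $\alpha r>1$. Then $V\in L^{r'}(\rr)$ by Lemma \ref{smooth}, and $f$ is bounded and continuous. Choose $\beta$ as in \eqref{Kest}. Both sides of \eqref{rep} are continuous, so they agree everywhere. By H\"older's inequality
\begin{align*}
|L_hf(x)-Lf(x)|^r&\leq C\int_\rr\frac{|Lf(x-hy)-Lf(x)|^r}{(1+|y|)^{\beta r}}\,dy\leq C\sum_{n\geq0}2^{n(1-\beta r)}\,\Omega(2^nh).
\end{align*}
This tends to zero, since $\Omega$ is bounded and $\beta r>1$.

Now let $\alpha=1$. As $f,f'\in L^r(\rr)$, the function $f$ is bounded and uniformly continuous. Hence $Bf$ is continuous, $B_hf\to Bf$ uniformly, and \eqref{rep1} holds everywhere. Put $g=Lf-Bf$ and $d(y)=|g(x-y)-g(x)|$. We have to show that $\int_0^\infty|k_h|\,d\to0$. Given $\varepsilon>0$, choose $\delta\leq1$ such that $\int_0^sd\leq\varepsilon s$ for all $s\leq\delta$. Since $H_h$ is decreasing,
$$\int_0^\delta|k_h|\,d\leq C\int_0^\delta H_h\,d\leq C\varepsilon\int_0^\delta H_h\leq C\varepsilon.$$
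On $(\delta,\infty)$ the functions $k_h$, $h<\delta/8$, are uniformly bounded and tend to zero in $L^1$. Moreover, $d$ is the sum of a bounded function and a function of arbitrarily small $L^1$-norm. Therefore $\int_\delta^\infty|k_h|\,d\to0$.

(b) Here $X$ is a driftless subordinator, and
$$\Prob(X_s>\delta)\leq s\int_{0+}^\infty\min\{1,y/\delta\}\,d\phi(y)\leq Cs\delta^{-\alpha}.$$
It follows that $\int_0^\delta V\geq C^{-1}\delta^\alpha$ for $\delta\leq1$. If $V$ belonged to $L^{r'}(0,1)$, then $\int_0^\delta V\leq\delta^{1/r}\|V1_{(0,\delta)}\|_{r'}=o(\delta^\alpha)$, because either $1/r>\alpha$, or $1/r=\alpha$ and $r'<\infty$. So $V\notin L^{r'}(0,1)$, and there is $g\geq0$ in $L^r(\rr)$ with $V*g(0)=\infty$. The function $V*g$ is the increasing limit of the continuous functions $\min\{V,n\}*g$. Hence $V*g(x)\to\infty$ as $x\to0$.

Let $(x_n)$ be dense in $\rr$ and put $f=V*\sum_n2^{-n}\tau_{x_n}g\in\D_r$. Then $f\geq0$, and $f$ is essentially unbounded on every interval. For any real-valued version and any $x$, \eqref{weights} gives
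$$L_hf(x)\geq w_0(h)f(x)+w_1(h)f(x-h)\quad\text{ for almost every }h>0,$$
where the value $+\infty$ is allowed on the left. Since $w_0,w_1$ are continuous and $w_1>0$, the assertion follows.

(c) By (a) we may assume $\alpha<1$. We use the following theorem of Z\'o \cite{Zo}: if $\sup_n\|k_n\|_1<\infty$ and
$$\sup_{y\neq0}\int_{|x|>2|y|}\sup_n|k_n(x-y)-k_n(x)|\,dx<\infty,$$
then $g\mapsto\sup_n|k_n*g|$ is of weak type $(1,1)$ and bounded on $L^r(\rr)$ for $r>1$. For the kernels $k_{h_n}$, Proposition \ref{ker} bounds the integral by
$$C\sum_n\min\big\{(|y|/h_n)^{\alpha/2},(h_n/|y|)^{\alpha/4}\big\}\leq C.$$
Since $k_{h_n}*g\to g$ uniformly for $g\in C_c(\rr)$, the maximal inequality gives almost everywhere convergence for all $g\in L^r(\rr)$. Now apply \eqref{rep}.
\end{proof}

\begin{bsp}
For $\alpha=1$ and $\theta\equiv2/\pi$ we have $\Lambda(z)=\frac2\pi z\log z$, and $L$ is the Zolotarev derivative. For every $f\in\D_r$ it is the limit, in norm and almost everywhere, of
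$$\frac2{\pi h}\bigg(\log\frac1h\cdot f(x)-\Big(1+\log\frac1h\Big)f(x-h)+\sum_{j=2}^\infty\frac{f(x-jh)}{j(j-1)}\bigg).$$
\end{bsp}

\begin{remark}
Theorem \ref{main} does not extend to all L\'evy measures. Take $\phi=\sum_{k\geq1}\delta_{2^{-k}}$ and $\chi=0$, and let $\xi_n=2^{n+1}\pi$ and $h_n=2^{-n-1}$. Then $|\Lambda(-i\xi_n)|\leq2\pi$, whereas the symbol of $L_{h_n}$ at $\xi_n$ is $\Lambda(2^{n+2})\to-\infty$. Hence the operators $L_{h_n}(I-L)^{-1}$ are not uniformly bounded on $L^2(\rr)$, and $\sup_n\|L_{h_n}f\|_2=\infty$ for some $f\in\D_2$.
\end{remark}

\section{Semi-fractional diffusion equations}

Let each of $\phi_+,\phi_-$ either satisfy \eqref{H} or vanish, where without loss of generality $\phi_+\neq0$. Let $L_+$ be the generator belonging to $\phi_+$, and let $L_-$ be the reflection of the generator belonging to $\phi_-$. For $v\in\rr$ we consider
\begin{equation}\label{DE}
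\frac{\partial}{\partial t}\,p_t=Gp_t,\qquad G=-v\,\frac{\partial}{\partial x}+L_++L_-,\qquad p_0=\delta_0.
\end{equation}
This includes the equations of \cite[Section 5]{KLM}, with the diffusion constants absorbed into $\phi_\pm$. In this section $p_t$ denotes the density of the L\'evy process generated by $G$. It is the convolution of a density from Lemma \ref{smooth} with a probability measure, so the bounds of that lemma with $\beta=0$ remain valid.

Put $d=0$ for $\alpha<1$ and $d=1$ for $\alpha\geq1$. We obtain $G_h$ from $G$ by replacing $L_+$ with $\tau_{-dh}L_h$, treating $L_-$ by reflection, and replacing the drift with $|v|h^{-1}(\tau_{h\sgn v}-I)$. The shift for $\alpha\geq1$ is the one used in \cite{MT,BKT}. If $\alpha>1$, then $w_0(h)=\Lambda(1/h)>0$, and by \eqref{factor} this also holds for $\alpha=1$ and small $h$. Hence, by \eqref{weights}, for small $h$ the operator $G_h$ generates a compound Poisson process on $h\ganz$. Let $\lambda_h$ be its total jump rate and $\psi_h$ its log-characteristic function. The semi-discrete and the explicit Euler approximation to $p_t$ are the step functions
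$$p_t^h=e^{tG_h}a_h\qquad\text{ and }\qquad p_t^{h,\Delta t}=(I+\Delta t\,G_h)^na_h,\quad t=n\Delta t.$$
Both start directly from the point source and use the whole lattice; we do not discuss truncation to a finite grid. Below, $0<t_0<t_1$ are fixed, and constants may depend on $t_0,t_1,v,\phi_\pm$.

\begin{lemma}\label{discsmooth}
For all small $h$ we have $-\Rea\psi_h(\xi)\geq C^{-1}|\xi|^\alpha$ if $1\leq|\xi|\leq\pi/h$. Further, $\|\nabla_h^kp_t^h\|_q\leq C$ for $k\leq4$, $q\in\{1,\infty\}$ and $t_0/2\leq t\leq t_1$.
\end{lemma}
\begin{proof}
For $j\geq1$ the measure $\phi_+$ contributes jumps of size $jh$ at the rate $\gamma_j=\int\Prob(N_{y/h}=j+d)\,d\phi_+(y)$. We claim that
\begin{equation}\label{rates}
\sum_{j=1}^Jj^2\gamma_j\geq C^{-1}h^{-\alpha}J^{2-\alpha}\quad(J\geq1),\qquad\sum_{1\leq j\leq\pi/h}(jh)^2\gamma_j\leq C.
\end{equation}
If $J$ exceeds some constant and $Jh/(2A)<y\leq Jh/2$, then Chebyshev's inequality gives $\Prob(J/(4A)\leq N_{y/h}-d\leq J)\geq1/2$, and the first bound follows from \eqref{mom}. For the remaining $J$ it suffices that $\gamma_1\geq C^{-1}\phi_+(h/A,h]\geq C^{-1}h^{-\alpha}$. The second sum is at most $\int\min\{\pi^2,h^2\Exp[(N_{y/h}-d)_+^2]\}\,d\phi_+(y)$. Here $h^2\Exp[(N_{y/h}-d)_+^2]$ is at most $y^2+hy$ if $\alpha<1$ and at most $y^2$ if $\alpha\geq1$. This proves \eqref{rates}.

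Let $\eta_h(\xi)=\sum_{1\leq j\leq\pi/h}\gamma_j(e^{i\xi jh}-1)$. For $1\leq|\xi|\leq\pi/h$ take $J=\lfloor\pi/(h|\xi|)\rfloor$ and use $1-\cos s\geq2s^2/\pi^2$ for $|s|\leq\pi$. Then \eqref{rates} gives $-\Rea\psi_h(\xi)\geq-\Rea\eta_h(\xi)\geq C^{-1}|\xi|^\alpha$.

Let $\mu$ be the law with characteristic function $e^{t\eta_h}$, translated by a multiple of $h$ so that its mean lies in $[-h,h]$. Since $p_t^h$ is the convolution of $a_h*\mu$ with a probability measure, it suffices to bound $\nabla_h^k(a_h*\mu)$. The value of this step function on $[jh,(j+1)h)$ is
$$g_j=\frac1{2\pi}\int_{-\pi/h}^{\pi/h}e^{-i\xi jh}\,\Phi(\xi)\,d\xi,\qquad\Phi(\xi)=\Big(\frac{1-e^{ih\xi}}h\Big)^k\widehat\mu(\xi).$$
By \eqref{rates} we have $|\widehat\mu{}'(\xi)|\leq C(1+|\xi|)|\widehat\mu(\xi)|$. Hence $|\Phi|+|\Phi'|\leq C(1+|\xi|)^{k+1}e^{-|\xi|^\alpha/C}$ on $[-\pi/h,\pi/h]$. This gives $\sup_j|g_j|\leq C$ and, by Parseval's identity, $h\sum_j(1+j^2h^2)|g_j|^2\leq C$. The Cauchy-Schwarz inequality yields $h\sum_j|g_j|\leq C$.
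\end{proof}

\begin{theorem}\label{scheme}
For all small $h$ and all $t\in[t_0,t_1]$ we have
\begin{equation}\label{err}
\|p_t^h-p_t\|_1+\|p_t^h-p_t\|_\infty\leq C\varrho_\alpha(h).
\end{equation}
If in addition $\lambda_h\Delta t\leq1/2$ and $t=n\Delta t$, then $p_t^{h,\Delta t}$ is a probability density and
$$\|p_t^{h,\Delta t}-p_t\|_\infty\leq C\big(\varrho_\alpha(h)+\Delta t\big).$$
For every $\alpha\in(0,2)$ there is a semistable process with $\|p_t^h-p_t\|_1\geq C^{-1}\varrho_\alpha(h)$ for all small $h$.
\end{theorem}
\begin{proof}
Let $q\in\{1,\infty\}$. By Lemma \ref{cons} and $\|\tau_{-h}LF-LF\|_q\leq h\|LF'\|_q$ we have
\begin{equation}\label{Gcons}
\|G_hF-GF\|_q\leq C\varrho_\alpha(h)\sum_{k=0}^4\|F^{(k)}\|_q.
\end{equation}
Let $S_h=a_h^{*4}$ and $F_s=S_h*p_{t-s}^h*p_s$ for $0\leq s\leq t$. Then $\frac{d}{ds}F_s=(G-G_h)F_s$. For $k\leq4$ and $s\geq t/2$ we have $\|F_s^{(k)}\|_q\leq\|p_s^{(k)}\|_q\leq C$. For $s\leq t/2$ we have $\|F_s^{(k)}\|_q\leq\|\nabla_h^kp^h_{t-s}\|_q\leq C$ by Lemma \ref{discsmooth}. Hence $\|F_t-F_0\|_q\leq C\varrho_\alpha(h)$. Further, $\|F_t-p_t\|_q\leq5h\|p_t'\|_q$. Since $p_t^h$ is constant on the cells of the lattice, also $\|F_0-p_t^h\|_q\leq4h\|\nabla_hp_t^h\|_q$. This proves \eqref{err}.

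If $\lambda_h\Delta t\leq1/2$, then $I+\Delta t\,G_h$ is convolution with a probability measure. By the Cauchy-Schwarz inequality $|\psi_h|^2\leq-2\lambda_h\Rea\psi_h$, and therefore $|1+\Delta t\,\psi_h|^2\leq1+\Delta t\Rea\psi_h\leq e^{\Delta t\Rea\psi_h}$. As $\Delta t|\Rea\psi_h|\leq1$, telescoping gives
$$\big|(1+\Delta t\,\psi_h)^n-e^{t\psi_h}\big|\leq C\Delta t\,|\psi_h|^2e^{t\Rea\psi_h/2}.$$
Applying \eqref{Gcons} to $F(x)=e^{-i\xi x}$ we see that $|\psi_h(\xi)|\leq C(1+\xi^4)$. Fourier inversion on $[-\pi/h,\pi/h]$ and Lemma \ref{discsmooth} now give $\|p_t^{h,\Delta t}-p_t^h\|_\infty\leq C\Delta t$.

For the lower bound let $v=0$ and $\phi_-=0$. Put $z=-2\pi i$ and $z_h=(1-e^{-hz})/h=z+O(h)$. Then $\psi_h(2\pi)=e^{dhz}\Lambda(z_h)\to\Lambda(z)$ and $|\widehat a_h(2\pi)|=1+O(h^2)$. Comparing the moduli of the Fourier transforms at $2\pi$ we get
\begin{equation}\label{lower}
\|p_t^h-p_t\|_1\geq C^{-1}\big|\Rea\big(e^{dhz}\Lambda(z_h)-\Lambda(z)\big)\big|-Ch^2.
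\end{equation}
For $\alpha>1$ take the stable exponent $\Lambda(z)=z^\alpha$. The difference in \eqref{lower} equals $(1-\alpha/2)hz^{\alpha+1}+O(h^2)$, and $\Rea z^{\alpha+1}\neq0$. For $\alpha\leq1$ take $\phi_+=\sum_{k\in\ganz}2^{-k\alpha}\delta_{2^k}$, which is semistable with $c=2^\alpha$. Then $\Lambda(\zeta)$ differs from $\sum_{k\geq0}2^{-k\alpha}(e^{-2^k\zeta}-1)$ by an entire function. We have $e^{-2^kz}=1$ for $k\geq0$, and $\Rea z_h\geq h$ for small $h$. Thus
$$\Rea\big(\Lambda(z)-\Lambda(z_h)\big)\geq\sum_{k\geq0}2^{-k\alpha}\big(1-e^{-2^kh}\big)-Ch\geq C^{-1}\varrho_\alpha(h)-Ch.$$
The factor $e^{dhz}$ changes the difference only by $O(h)$, and $h=o(\varrho_\alpha(h))$. So \eqref{lower} gives the assertion.
\end{proof}

\begin{remark}
For the last measure, which is the St.\ Petersburg measure if $\alpha=1$, and for $f(x)=e^{-x^2}$, the same computation gives
$$\|L_hf-Lf\|_1\geq|\Lambda(z_h)-\Lambda(z)|\,|\widehat f(2\pi)|\geq C^{-1}\varrho_\alpha(h).$$
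Hence for $\alpha\leq1$ the semi-fractional Gr\"unwald-Letnikov formula, unlike the classical one, is in general not of first order, however smooth the function $f$ may be.
\end{remark}

\end{document}
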